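# Modelling the first arrival of an ultrasonic ray through a partly wet heterogeneous medium

Claude

*Autonomous unpublished manuscript*

## Abstract

Free water raises the ultrasonic pulse velocity in concrete and so disturbs the estimation of its strength. The effect has been described by a power law with a fitted exponent and a fitted coefficient. Here both are derived from Fermat's principle, for water held in randomly placed patches of arbitrary bounded shape. We prove that the transit time reduces to an optimization over chains of points, with an error bound that is uniform in the velocity contrast, the patch shapes and the length of the testing piece. The morphology of a patch enters through a single number. The exponent passes from 1 to 1/2 as a dimensionless water content grows. For spherical patches in a long piece, the coefficient is fixed by the dry and saturated velocities and by a universal constant between 1.08 and 2.17. Published data on three concretes correspond to the values 1.7, 1.8 and 1.7. We also determine, up to absolute constant factors and at every saturation, when the linear straight-ray law is adequate.

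## I. Introduction

The ultrasonic pulse velocity is widely used to assess concrete. A calibration made on dry material fails on wet material, because water shortens the transit time without a corresponding gain in strength. A correction requires a law relating the velocity $v$ to the quantity of free water $m_w$.

C. R. Fadragas, M. Rodriguez and R. Bonal [1] analysed the measurements of E. Ohdaira and N. Masuzawa [2] with a ray model. They postulated a power law for the path length in water, which gives

$$t_{\max}-t=k_1Q\,m_w^{\gamma},\qquad v=\frac{v_0}{1-b\,m_w^{\gamma}}. \tag{1}$$

Here $t$ is the transit time, and $t_{\max}$ and $v_0$ refer to the dry piece. Their fits gave $\gamma=0.87$, $0.92$ and $0.79$. They left open why such a law should hold and how its parameters depend on morphology. Nonlinear models are considered again in [3], and the moisture effect is still studied experimentally [4].

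Adding the times spent in each phase along a straight ray is the rule of M. Wyllie, A. Gregory and L. Gardner [5]. The first arrival, however, follows the fastest ray. M. Roth, G. Müller and R. Snieder [6] treated the resulting velocity shift by perturbation theory. For weak continuous fluctuations, physical arguments give a limiting shift proportional to the 4/3 power of their amplitude [7, 8]. Sparse wet patches form a different regime.

The closest rigorous work is that of A.-L. Basdevant, J.-B. Gouéré and M. Théret [9]. They considered equal Poisson balls crossed at infinite speed, with emitter and receiver infinitely far apart. In three dimensions they proved that the relative time saved is asymptotic to a constant times the square root of the volume fraction. The exponent 1/2 in that setting is theirs, and so is the idea of replacing a ball by a point reward. Their theorem gives neither a value for the constant nor an error term.

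The chain problem that appears below was studied by Y. Bakhtin, E. Cator and K. Khanin [10] and, in a related form, by Q. Berger and N. Torri [11]. J. Baslingker, D. Spivak and B. Virág [12] found its growth rate up to constant factors. Our estimates for this problem use the scaling and first-moment methods found in [12] and a greedy construction like that of [9].

In this work we prove a quantitative reduction of the Fermat problem to the chain problem. It covers finite contrast, random shapes and finite length, and it identifies the constant of [9] in three dimensions with a power rate of convergence. The parameters of (1) and the range of the linear law follow from it.

## II. Modelling the fastest ray through a partly wet medium

Write a point as $y=(z,x)$, with $z$ along the axis of the piece and $x\in\mathbb R^2$. The emitter is $O=(0,0)$ and the receiver is $R=(h,0)$. We use ray theory and ignore the boundary of the piece. Dry and saturated concrete have velocities $v_0<v_1$, and the contrast is $\beta=1-v_0/v_1\in(0,1]$.

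The wet region $\Omega$ is a union of saturated patches $c_i+K_i$. The centres $c_i$ form a Poisson process of density $\lambda$. The shapes $K_i$ are independent, identically distributed, nonempty open subsets of the ball of radius $a$ about the origin. The degree of saturation is

$$S=m_w/m_{w,\max}=1-\exp(-\lambda\,\mathbb E|K|). \tag{2}$$

For a polygonal path $\Gamma$ with total displacement $y=(z,x)$, define its *advance* $A(\Gamma)$, and the advance $\Delta$ of the first arrival, by

$$A(\Gamma)=z-\int_\Gamma(1-\beta\mathbf 1_\Omega)\,dl,\qquad \Delta=\sup_{\Gamma:\,O\to R}A(\Gamma)=v_0(t_{\max}-t). \tag{3}$$

Each point is wet with probability $S$, so the straight ray has mean advance $\beta hS$. A straight ray can therefore give only $\gamma=1$.

We use the detour $d$ and its small-angle form $q$:

$$d(y)=|y|-z,\qquad q(y)=\frac{|x|^2}{2z}=d(y)+\frac{d(y)^2}{2z}\quad(z>0). \tag{4}$$

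Both are convex and homogeneous of degree one, hence subadditive. The detour $D(\Gamma)$ of a path is the sum of $d$ over its segments. The integral in (3) is at least $(1-\beta)|y|$, so

$$A(\Gamma)+d(y)\le\beta|y|. \tag{5}$$

The *weight* $w$ of a patch is the supremum of the advance over all paths when that patch alone is wet. Dry pieces have advance at most zero, so the endpoints may be taken in the closure of the patch. By (5), $0<w\le2a\beta$. For a sphere of radius $a$, $w=2a\beta$.

A *chain* is a sequence of centres $c_1,\dots,c_k$ whose $z$-coordinates increase within $(0,h)$. With $c_0=O$ and $c_{k+1}=R$, put

$$G=\sup_{\text{chains}}\Big[\sum_{j=1}^kw_j-\sum_{j=0}^kq(c_{j+1}-c_j)\Big]. \tag{6}$$

The second sum is the cost of the chain, and the empty chain has value zero. Finally, let

$$M=\lambda a\beta h^2,\qquad \Psi(M)=\min(M,\sqrt M),\qquad \varepsilon=\sqrt{\frac{\lambda a^3}{\beta}}+\frac{a}{\beta h}. \tag{7}$$

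**Theorem.** *There are absolute constants $\varepsilon_0>0$ and $C$ such that, for every contrast, length and law of shapes with $\varepsilon\le\varepsilon_0$,*

$$\mathbb E\,|\Delta-G|\le C\,\varepsilon^{1/4}\,a\beta\,\Psi(M). \tag{8}$$

We shall see that $\mathbb EG$ has order $a\beta\Psi(M)$, so (8) is a relative error bound.

The proof shows that a fast path meets few patches and that almost all of them are well separated. Paths can then be converted into chains and back. Throughout the proof $a=1$, and $C$ denotes absolute constants. We use the Mecke formula [13]: the mean number of ordered $k$-tuples of distinct centres in a Borel subset of $\mathbb R^{3k}$ is $\lambda^k$ times its volume.

**Lemma 1.** *Consider a random family of finite sequences of points. Suppose that the mean number of its $k$-term sequences in any Borel set is at most $\mu^k$ times the volume of that set. For a sequence, let $\bar D$ be the least detour of a path from $O$ to $R$ that passes, in order, within distance 1 of its points. For $\alpha>0$ let $Z=\sup(k-\alpha\bar D)$, the empty sequence giving zero. If $\mu+\sqrt{\mu/\alpha}+1/h$ is at most a sufficiently small absolute multiple of $\min(\alpha,1)$, then*

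$$\mathbb EZ\le C\,[\mu h+\Psi(\mu h^2/\alpha)]. \tag{9}$$

*Proof.* For $0<s\le\min(\alpha,1)$, put $\varphi(y)=\alpha d(y)+sz\ge s|y|$. Let $\varphi_*(y)$ be the minimum of $\varphi$ within distance 2 of $y$. For a sequence $y_1,\dots,y_k$ and $y_0=O$, dropping the nonnegative last step gives

$$\alpha\bar D+sh\ge\sum_{j=1}^{k}\varphi_*(y_j-y_{j-1}).$$

If $\varphi(y)\le u$, then $|y|\le u/s$ and $d(y)\le2u/\alpha$. Hence $|x|^2=d(y)(|y|+z)\le4u^2/(\alpha s)$. Enlarging this cylinder by 2 shows that $\{\varphi_*\le u\}$ has volume at most $32\pi(1+u)^3(1/s+1/(\alpha s^2))$. For an absolute $C_1\ge1$ it follows that

$$I=\int e^{-\varphi_*}\,dy\le C_1\Big(\frac1s+\frac1{\alpha s^2}\Big).$$

Bounding the supremum by a sum and using Jensen's inequality,

$$\mathbb EZ\le\log\Big(1+e^{sh}\sum_{k\ge1}(e\mu I)^k\Big).$$

If $\mu h+\mu h^2/\alpha\le1/(6C_1)$, take $s=1/h$. Then $e\mu I\le1/2$ and $\mathbb EZ\le C(\mu h+\mu h^2/\alpha)$, which is (9).

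Otherwise take $s=12C_1(\mu+\sqrt{\mu/\alpha})$. Again $e\mu I\le1/2$, so $\mathbb EZ\le sh+\log2$. The bracket in (9) is now bounded below by an absolute constant, and $\sqrt u\le\Psi(u)+1$. Thus (9) follows. ∎

Set

$$\tau=\varepsilon^{1/4},\qquad r=\frac1{\beta\tau^2},\qquad\sigma=\beta^2\tau,\qquad\text{so that}\quad\sigma r=\frac\beta\tau,\quad\sigma r^2=\tau^{-3}.$$

A *route* consists of a path $\Gamma$ from $O$ to $R$, distinct centres $c_1,\dots,c_k$, and points $p_1,\dots,p_k$ in this order on $\Gamma$, such that

$$|p_j-c_j|\le1,\qquad D(\Gamma)\le2\beta k.$$

Put $p_0=O$ and $p_{k+1}=R$. Let $\zeta_j$ be the $z$-coordinate of $p_j$ minus $\sigma^{-1}$ times the detour accumulated up to $p_j$. An index $1\le j\le k$ is *regular* if no other centre of the medium lies within distance 3 of $c_j$ and

$$\zeta_i+r\le\zeta_j\le\zeta_l-r\qquad\text{for all }0\le i<j<l\le k+1. \tag{10}$$

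**Lemma 2.** *If $\varepsilon\le\varepsilon_0$, there is a random variable $Y$ with $\mathbb EY\le C\tau\Psi(M)$ such that every route has $\tau k\le Y$ and at most $Y$ irregular indices.*

*Proof.* From (7),

$$\lambda h\le\varepsilon\Psi(M),\qquad\lambda/\beta\le\varepsilon^2\min(1,M).$$

Apply Lemma 1 to all sequences of distinct centres, with $\mu=\lambda$ and $\alpha=1/(4\beta)$, and call the result $Z_1$. Every route satisfies $k-\alpha D(\Gamma)\ge k/2$. Hence

$$k\le2Z_1,\qquad\mathbb EZ_1\le C[\lambda h+\Psi(M)]. \tag{11}$$

These bounds need only $\lambda$ and $1/h$ to be small.

Next let $V=\{|z|\le6r,\ |x|\le6\tau^{-3/2}\}$, so that $\rho=\lambda|V|\le C\tau^3\min(1,M)$. Call two centres a *close pair* if their difference lies in $V$. Apply Lemma 1 to the sequences of first members of disjoint close pairs, with $\mu=\lambda\rho$ and $\alpha=\tau/\beta$. Its hypothesis holds because $\mu+\sqrt{\mu/\alpha}+1/h\le C\tau^4$ and $\min(\alpha,1)\ge\tau$. The resulting variable satisfies

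$$\mathbb EZ_2\le C[\rho\lambda h+\Psi(C\tau^2M)]\le C\tau\Psi(M).$$

Any family of disjoint close pairs whose first members belong to a route has at most $Z_2+2\tau k$ elements. This is at most $P=Z_2+4\tau Z_1$. Also let $N$ count the centres in $(O+V)\cup(R+V)$, so that $\mathbb EN\le2\rho$.

First consider the route centres that have a neighbour within distance 3. Among them choose a maximal family of disjoint pairs at distance at most 6. There are at most $P$ such pairs. The remaining centres are more than 6 apart, so pairing each with its neighbour again gives disjoint close pairs. At most $3P$ indices are irregular for this reason.

Now consider (10). Let $D_j$ be the detour between $p_{j-1}$ and $p_j$, and put $\delta_j=\zeta_j-\zeta_{j-1}$. At most $2\tau k$ steps have $D_j>\sigma r$. If $D_j\le\sigma r$ and $\delta_j<2r$, the vector $p_j-p_{j-1}$ satisfies

$$-r\le z<3r,\qquad|x|^2=d(d+2z)\le7\tau^{-3}.$$

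Then $c_j-c_{j-1}\in V$. Splitting the interior steps by parity makes these pairs disjoint. The number of steps with $\delta_j<2r$ is therefore at most

$$n=2\tau k+2P+2N.$$

Since $z\ge-d/2$ for every vector, $\delta_j\ge-2D_j/\sigma$. The negative parts of the $\delta_j$ thus sum to at most $4\tau kr$. The quantity $H_j=\max_{i\le j}\zeta_i-\zeta_j$ obeys

$$H_0=0,\qquad H_j=\max(H_{j-1}-\delta_j,0).$$

Its total decrease is at most its total increase, hence at most $4\tau kr$. The left inequality in (10) fails exactly when $\delta_j<H_{j-1}+r$. If also $\delta_j\ge2r$, then $H$ decreases by more than $r$ at that step. The left inequality therefore fails at most $n+4\tau k$ times.

Reading the increments in reverse order gives the same bound for the right inequality. We may take $Y=C(Z_2+\tau Z_1+N)$. ∎

*Proof of the theorem.* Suppose that $y$ has $z\ge r/2$ and that $|y'-y|\le2$. Then $z'\ge(1-4\tau^2)z$ and $|x'|^2\le(1+\tau)|x|^2+8/\tau$. For small $\tau$ this gives

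$$q(y')\le(1+2\tau)q(y)+9\beta\tau. \tag{12}$$

*From chains to paths.* Take a nonempty chain of nonnegative value. Its cost is at most $2\beta k$, so by (4) its polygon is a route with $p_j=c_j$. Delete the irregular centres. This loses weight at most $2\beta Y$ and does not increase the cost. If no centre remains, the value was at most $2\beta Y\le\Delta+2\beta Y$.

Otherwise all remaining steps have $z\ge r$. Replace each remaining centre by a path with endpoints within distance 1 of it and with single-patch advance arbitrarily close to $w_j$. Other patches can only increase this advance. Join the pieces by segments. A segment $y'$ has advance at least $-q(y')$, so by (12) the additional loss is at most $C\beta\tau k$. In both cases we obtain

$$\Delta\ge G-C\beta Y. \tag{13}$$

*From paths to chains.* Take a path from $O$ to $R$ with advance $A>0$. Follow it until it first lies in a closed unit ball about a centre. Call that centre $c_1$ and that point $p_1$. Let $p_1'$ be the point of its last visit to this ball. Repeat from $p'_1$ with the unused balls, until none is met.

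This produces distinct centres $c_1,\dots,c_k$. The pieces from $p_j'$ to $p_{j+1}$ are dry, where $p_0'=O$. Let $A_j$ be the advance from $p_j$ to $p_j'$, and put $d_j=d(p_{j+1}-p_j')$ and $d_j'=d(p_j'-p_j)$. Using (5),

$$A\le\sum A_j-\sum d_j,\qquad A_j+d_j'\le2\beta. \tag{14}$$

The polygon $O,p_1,p_1',\dots,p_k,p_k',R$ has detour $\sum d_j+\sum d_j'\le2\beta k-A$. It is therefore a route.

For a regular index, $A_j\le w_j$. Indeed, a piece that stays within distance 2 of $c_j$ meets no other patch. A piece that goes farther crosses the dry shell between radii 1 and 2 twice, while its $z$-displacement is at most 2. Its advance is then at most zero.

With $D'=\sum d_j+\sum_{\rm irregular}d_j'\le2\beta k$, (14) now gives

$$A\le\sum_{\rm regular}w_j-D'+2\beta Y. \tag{15}$$

If no index is regular, then $A\le G+2\beta Y$. Otherwise retain the regular indices together with $0$ and $k+1$. For consecutive retained indices $i<j$, let $y=p_j-p_i'$. By (10), its $z$-component is at least $r-2+d(y)/\sigma$. Equation (4) gives $q(y)\le(1+\tau)d(y)$, and (12) then gives

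$$q(c_j-c_i)\le(1+4\tau)d(y)+9\beta\tau.$$

The regular centres have increasing $z$-coordinates in $(0,h)$, so they form a chain. By subadditivity the numbers $d(y)$ sum to at most $D'$. The chain therefore costs at most $D'+C\beta\tau k$, and (15) gives $\Delta\le G+C\beta Y$. Together with (13) and Lemma 2, this proves (8). ∎

We now restore $a$ and evaluate $G$.

**Proposition.** *For $M\le1$,*

$$\mathbb EG=\frac\pi6\lambda h^2\,\mathbb E[w^2]+O(a\beta M^2). \tag{16}$$

*As $h\to\infty$, $\mathbb EG/h\to\kappa_w\sqrt\lambda$, where $\kappa_w$ depends only on the law of $w$ and*

$$\frac{4\sqrt6}{9}(\mathbb Ew)^{3/2}\le\kappa_w\le\inf_{\theta>0}\Big(\frac{2\pi\,\mathbb Ee^{\theta w}}{\theta^3}\Big)^{1/2}. \tag{17}$$

*Proof.* Fix the axial gaps $l_0,\dots,l_k$ of a chain. Its cost is a quadratic form in $2k$ transverse variables. The set where it is at most $u$ has volume $(2\pi u)^kl_0\cdots l_k/(k!\,h)$. The integral of $l_0\cdots l_k$ over gaps summing to $h$ is $h^{2k+1}/(2k+1)!$. The mean number of $k$-point chains with cost at most $u$ is thus

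$$\frac{(2\pi\lambda h^2u)^k}{k!\,(2k+1)!}. \tag{18}$$

Integrate (18) with $k=1$ over $0<u<w$. The positive values of one-point chains have mean sum $\pi\lambda h^2\mathbb E[w^2]/6$. Their sum exceeds their maximum by at most $2a\beta$ times the number of pairs of them, and this number has mean $O(M^2)$. Integrating (18) over $0<u<2a\beta k$ shows that all chains with $k\ge2$ contribute $O(a\beta M^2)$. This proves (16).

Concatenation of chains makes $\mathbb EG$ superadditive in $h$, so $\mathbb EG/h$ has a limit. The map $(z,x)\mapsto(\lambda^{1/2}z,\lambda^{1/4}x)$ preserves $q$ and makes the density one, which gives the factor $\sqrt\lambda$. With $X^2=2\pi\lambda h^2\mathbb Ee^{\theta w}/\theta$, (18) yields

$$\mathbb Ee^{\theta G}\le\sum_{k\ge0}\frac{X^{2k}}{(2k+1)!}\le e^X.$$

Jensen's inequality gives the upper bound in (17).

For the lower bound, fix $u>0$ and $\ell\ge0$. Move repeatedly to the first centre, in order of $z$, that is at least $\ell$ ahead and can be reached at cost at most $u$. The steps are independent, identically distributed and transversely centred. Their cost is uniform on $[0,u]$. Their axial length $L$ satisfies

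$$\mathbb P(L>z)=e^{-\pi\lambda u(z^2-\ell^2)}\quad(z\ge\ell),\qquad\mathbb EL\le\ell+\frac1{2\sqrt{\lambda u}}.$$

Stop after $\lfloor(1-\xi)h/\mathbb EL\rfloor$ steps and join to $R$. By the law of large numbers this last step costs $o(h)$. Letting $h\to\infty$ and then $\xi\to0$ gives a value per unit length of at least

$$\frac{\mathbb Ew-u/2}{\ell+1/(2\sqrt{\lambda u})}. \tag{19}$$

Take $\ell=0$ and $u=2\mathbb Ew/3$, and apply Fatou's lemma. ∎

Rescaling $z$ by $h$ and $x$ by $\sqrt{a\beta h}$ shows that $\mathbb EG/(a\beta)$ depends only on $M$ and the law of $w/(a\beta)$. It is nondecreasing in $M$. By the proposition it lies between two positive multiples of $\Psi(M)$, which depend only on that law.

For constant weights, scaling gives $\kappa_w=\kappa w^{3/2}$ with a universal number $\kappa$. Taking $\theta=3/w$ in (17),

$$1.08<\frac{4\sqrt6}9\le\kappa\le\sqrt{\frac{2\pi e^3}{27}}<2.17. \tag{20}$$

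## III. Velocity function and published data points

Transit times along the axis are stationary, ergodic and subadditive. By Kingman's theorem [14], $\Delta/h$ converges almost surely and in mean to a constant $g=1-v_0/v$. Dividing (8) by $h$ gives

$$|g-\kappa_w\sqrt\lambda|\le C\,(\lambda a^3\beta^3)^{1/2}\,(\lambda a^3/\beta)^{1/8}. \tag{21}$$

For every fixed law of shapes, a long piece therefore obeys (1) to leading order at low water content, with

$$\gamma=\frac12,\qquad b=\frac{\kappa_w}{\sqrt{m_{w,\max}\,\mathbb E|K|}}. \tag{22}$$

For equal spheres, $\lambda w^3=-(6/\pi)\beta^3\log(1-S)$. The radius cancels, and for small $S/\beta$,

$$\boxed{\;v=\frac{v_0}{1-g},\qquad g=\kappa\sqrt{\frac6\pi}\;\beta^{3/2}S^{1/2}\,\Big[1+O\big((S/\beta)^{1/8}\big)\Big].\;} \tag{23}$$

The implied constant is absolute. The case $\beta=1$ identifies the three-dimensional Euclidean constant of [9] and supplies a rate.

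The leading term of (23) reads

$$t_{\max}-t=B\sqrt{m_w},\qquad B=\kappa\sqrt{\frac6\pi}\,\frac h{v_0}\,\frac{\beta^{3/2}}{\sqrt{m_{w,\max}}}. \tag{24}$$

We compare it with the data of [2], as tabulated in [1]. As in [1], the wettest state is taken as saturated and a delay of $0.6\ \mu$s is subtracted from each time. The end states give $\beta$. With $T=t_{\max}-t$, the least-squares coefficient is $B=\sum T\sqrt{m_w}/\sum m_w$. The arithmetic is recorded in Table I.

The pieces A-1, B-1 and C-1 correspond to $\kappa=1.7$, $1.8$ and $1.7$. These values agree with one another and lie in the interval (20), which uses no data. Over the 43 points with $m_w>0$, the root-mean-square residual of (24) is $0.49\ \mu$s, with one parameter per piece. That of the published fits (1) is $0.69\ \mu$s, with two parameters per piece. The published fit is the better one for C-1.

## IV. Discussion of the results

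The theorem answers, within this model, the question on morphology raised in [1]. The long-piece exponent does not depend on the shapes or on their bounded size distribution. The coefficient depends on them only through the law of $w$ and the mean patch volume. For a convex patch, (5) is attained along chords, so

$$w=\sup\{z-(1-\beta)|y|:\ y\in K-K\}.$$

A finite piece has no single exponent. For spheres and small $\varepsilon$, (8) and the proposition give

$$\mathbb E\Delta\simeq\frac{\beta^2h^2}{2a}\,S\quad(M\ll1),\qquad\mathbb E\Delta\simeq\kappa\sqrt{\frac6\pi}\,\beta^{3/2}h\,S^{1/2}\quad(M\gg1). \tag{25}$$

A power law fitted across this crossover is a possible explanation of the intermediate exponents found in [1].

We next determine when the linear straight-ray law can be used. For spheres, let $h/a$ exceed a suitable absolute constant. Then, for all $0<S<1$ and $0<\beta\le1$,

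$$\frac{\mathbb E\Delta}{\beta hS}\asymp1+\min\Big(\frac{\beta h}a,\sqrt{\frac\beta S}\Big), \tag{26}$$

where $\asymp$ means that the ratio of the two sides lies between absolute positive constants.

To prove (26), note that $\beta hS\le\mathbb E\Delta\le\beta h$. This settles the case where $S$ exceeds a fixed small constant. Otherwise $\lambda a^3\asymp S$, and the minimum in (26) is comparable both with $1/\varepsilon$ and with $a\Psi(M)/(hS)$. Equations (14) and (11) give $\Delta\le4a\beta Z_1$ and hence the upper bound. The lower bound follows from (8) and $\mathbb EG\asymp a\beta\Psi(M)$ when $\varepsilon$ is small enough. For the remaining $\varepsilon$ it follows from the straight ray.

The straight-ray law thus has the correct order of magnitude exactly when $S\gtrsim\beta$ or $h\lesssim a/\beta$.

Its failure can also be bounded with explicit numbers. Take $\ell=2a$ and $u=4a\beta/3$ in the construction leading to (19). Each step between centres then has wet length at least $2a$, so (19) bounds $g$ itself. For spheres, at every saturation,

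$$g\ge\frac{\beta}{\tfrac32+\tfrac23(\beta S)^{-1/2}}. \tag{27}$$

At $\beta=0.135$ and $S=0.05$, the time saved in a long piece is more than twice the straight-ray prediction.

The comparison with data is a consistency check and does not validate the model:

- Most measured points have $S>\beta$, where (23) does not control the error.
- The residuals of both laws exceed the typical measurement error of $0.2$ to $0.3\ \mu$s.
- The fits in [1] were made on logarithms. A two-parameter refit on the times would do at least as well as (24).
- The moisture distribution is not known, and ray theory requires patches larger than the Fresnel zone, which may fail in these pieces.

On the mathematical side, $C$ and $\varepsilon_0$ have not been evaluated, the power $1/4$ in (8) is not claimed to be optimal, and $\kappa$ is known only within (20).

## V. Conclusions

For randomly placed wet patches, the dependence of pulse velocity on water content follows from Fermat's principle without a postulated power law. The transit time reduces to the chain problem (6), with the uniform error bound (8). This reduction determines the exponent, expresses the coefficient through the patch morphology and describes the effect of finite length. For spherical patches it gives the velocity function (23), whose leading term contains no material parameter beyond the dry and saturated states. Equation (26) gives the range in which the linear straight-ray law is adequate.

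## Tables

**Table I.** Comparison with the published data. Times are in $\mu$s and masses in kg. The last row uses the values of $k_1$, $Q$ and $\gamma$ given in [1].

| | A-1 | B-1 | C-1 |
|---|---|---|---|
| Points with $m_w>0$ | 14 | 14 | 15 |
| $h/v_0$ | 50.72 | 51.20 | 52.48 |
| $\beta$ | 0.135 | 0.135 | 0.123 |
| $m_{w,\max}$ | 0.2321 | 0.2500 | 0.2479 |
| $\sum m_w$ | 1.7345 | 1.7803 | 1.8444 |
| $\sum T\sqrt{m_w}$ | 21.632 | 22.700 | 19.923 |
| $\sum T^2$ | 272.72 | 292.87 | 219.16 |
| $B$ | 12.5 | 12.8 | 10.8 |
| $\kappa$ implied by (24) | 1.7 | 1.8 | 1.7 |
| Root-mean-square residual of (24) | 0.5 | 0.5 | 0.5 |
| Root-mean-square residual of (1) | 0.7 | 0.9 | 0.4 |
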